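\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ue}{\underline{e}_K}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\sx}{\mathrm{x}}

\begin{document}

\title{Lieb-Thirring Bounds for Interacting Bose Gases\\ by Induction on Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lundholm, Portmann and Solovej which bounds the energy of an interacting Bose gas from below by a functional of its density. With one correction term added, the inequality holds on every cube and follows by induction on the side length, so no covering lemma is needed. The hypotheses are unchanged and the constant is at least as good. For repulsive potentials we also remove a restriction on the scaling exponent.
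\end{abstract}

\tableofcontents

\section{Introduction}

Any number of bosons can share a one-particle state, so their kinetic energy offers little resistance to compression. In a trapped atomic gas it is the repulsion between the atoms that makes a high density expensive. This cost is known asymptotically for the ground state of a dilute gas; see \cite{LSSY}. Here we are concerned with lower bounds that hold for all states and at all densities.

Consider $N$ particles in $\R^d$ with an even pair potential $W$ and the Hamiltonian
\[
	\hat T+\hat W=-\sum_{j=1}^N\Delta_j+\sum_{j<k}W(\bx_j-\bx_k).
\]
A normalized wave function $\psi$ has the one-body density
\[
	\rho(\bx):=\sum_{j=1}^N\int_{\R^{d(N-1)}}
	|\psi(\bx_1,\dots,\bx_{j-1},\bx,\bx_{j+1},\dots,\bx_N)|^2\prod_{k\ne j}d\bx_k .
\]
For fermions, Lieb and Thirring \cite{LT} proved that
\begin{equation}\label{eq:LT}
	\langle\psi,\hat T\psi\rangle\ge C_d\int_{\R^d}\rho^{1+2/d}.
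\end{equation}
Lundholm and Solovej \cite{LS13,LS14} found that \eqref{eq:LT} follows from two estimates on cubes: a local uncertainty principle, and the local exclusion principle of Dyson and Lenard \cite{DL}. Lundholm, Portmann and Solovej \cite{LPS} then showed that a repulsive interaction can supply the exclusion. Its strength $\ue(\gamma(|Q|))$, defined in Section~\ref{sec:basic}, now depends on the volume of the cube $Q$, and their main theorem \cite[Theorem~6]{LPS} states that
\begin{equation}\label{eq:main}
	\langle\psi,(\hat T+\hat W)\psi\rangle
	\ge C\int_{\R^d}\ue(\gamma(2/\rho(\bx)))\,\rho(\bx)^{1+2/d}\,d\bx .
\end{equation}
It covers hard spheres, hard disks, the Lieb-Liniger model and homogeneous potentials.

The difficulty lies in passing from the local estimates to the global one. Uncertainty weakens as the number of particles in the cube grows, and it carries a negative error term. Exclusion can pay for that error, but only if the cube holds more than one particle. The known proofs therefore construct a family of cubes adapted to $\rho$. In \cite{LPS}, as in \cite{LS13,LS14,FS}, these are the leaves of a tree. Sparsely occupied leaves are assigned to well occupied ones, which pay for them through a geometric series, and the argument is run separately for two ranges of a scaling exponent $\alpha$. Lundholm, Nam and Portmann \cite[Lemma~9]{LNP} condensed the construction into a covering lemma for power-law weights. The simplest version known to us is that of Nam \cite{Nam}, written for fermions. It surrounds each point by a ball on which $\int\rho=2$ and appeals to the Besicovitch covering lemma. Each of these three arguments needs a separate estimate for small $N$. Other short proofs of \eqref{eq:LT}, such as \cite{Rumin,SS}, rest on the Pauli bound for the one-body density matrix, which bosons do not obey.

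\textbf{Our main result} is a proof of \eqref{eq:main} in which no family of cubes has to be constructed. We show that \emph{every} cube satisfies
\begin{equation}\label{eq:local}
	(T+W)_\psi^Q\ge C\int_Q\ue(\gamma(2/\rho))\,\rho^{1+2/d}
	+\frac{\theta(Q)-\delta}{4}\,\frac{\ue(\gamma(|Q|))}{|Q|^{2/d}} .
\end{equation}
Here the left side is the energy in $Q$, $\delta>0$ is a small constant, and
\[
	\theta(Q):=1\ \text{ if }\textstyle\int_Q\rho\ge2,\qquad \theta(Q):=0\ \text{ otherwise}.
\]
A cube with few particles satisfies \eqref{eq:local} by the two local estimates. Thanks to the last term, a cube with many particles inherits \eqref{eq:local} from its $2^d$ halves by simple addition. This one step replaces the tree, the covering lemma or the Besicovitch lemma. All $N$ and all $\alpha$ are treated together, and no result beyond H\"older's inequality and basic integration theory is used.

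Several ingredients are not new. The alternative in the proof of Lemma~\ref{lem:cube} is a compressed form of the distinction between nearly constant and strongly varying densities in \cite{LS13,LPS}. The pigeonhole observation in the induction step also underlies the tree in those papers, which one would recover by unwinding the induction. Adding a term so that an inequality survives dyadic subdivision is the idea of the Bellman function method; see e.g.\ \cite{NTV}. Finally, recursions in the particle number, based on halving a cube, appear in \cite{LuSe} and \cite[Lemma~4.1]{LLN}. There they bound ground state energies and yield local exclusion, after which the density functional is still obtained by covering.

Section~\ref{sec:basic} states the hypotheses, and Section~\ref{sec:general} contains the whole proof. In Section~\ref{sec:applications} we use the same induction to drop the uncertainty hypothesis when $W\ge0$.

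\section{Basic Energy Estimates}\label{sec:basic}

For a normalized $\psi\in H^1(\R^{dN})$, with no symmetry imposed, the energy in a cube $Q\subset\R^d$ is
\[
	(T+W)_\psi^Q:=\sum_{j=1}^N\int_{\R^{dN}}\chi_Q(\bx_j)
	\Big(|\nabla_j\psi|^2+\frac12\sum_{k\ne j}W(\bx_j-\bx_k)|\psi|^2\Big)d\sx .
\]
This is the integral over $Q$ of an energy density. It is therefore additive when $Q$ is subdivided, and it tends to $\langle\psi,(\hat T+\hat W)\psi\rangle$ as $Q$ increases to $\R^d$. The value $+\infty$ is allowed.

Fix $\alpha,\tau,K>0$ and a nondecreasing concave function $e\colon[0,\infty)\to[0,\infty)$, and put
\[
	\gamma(v):=\tau v^{(2-\alpha)/d},\quad \ue:=\min\{e,K\},\quad
	p:=\min\{\alpha,2\},\quad q:=\max\{\alpha,2\}.
\]
The following are the hypotheses of \cite[Theorem~6]{LPS}.\footnote{The condition $e(0)=0$ imposed there will not be needed. The exponent $q$ merges the two cases of their second assumption into one formula.} Each is required for all $N\ge1$, all normalized $\psi\in H^1(\R^{dN})$ and all cubes $Q$. No sign condition is placed on $W$.

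\begin{assumption}[Local Exclusion]\label{ass:ex}
The local energy obeys
\[
	(T+W)_\psi^Q\ge\frac12\,\frac{\ue(\gamma(|Q|))}{|Q|^{2/d}}\Big(\int_Q\rho-1\Big)_+ .
\]
\end{assumption}

\begin{assumption}[Local Uncertainty]\label{ass:un}
With fixed constants $S_1,S_2>0$, and whenever $\int_Q\rho>0$,
\[
	(T+W)_\psi^Q\ge
	S_1\frac{\big(\int_Q\rho^{1+q/d}\big)^{2/q}}{\big(\int_Q\rho\big)^{2/q+2/d-1}}
	-S_2\frac{\int_Q\rho}{|Q|^{2/d}} .
\]
\end{assumption}

\section{General Lieb-Thirring Bounds}\label{sec:general}

\subsection{Preliminaries}

We measure both the size of a cube and the density by an inverse length. Define
\[
	g(k):=k^2\,\ue(\tau k^{\alpha-2})\ \text{ for }k>0,\qquad g(0):=0,\qquad
	\kappa(\bx):=(\rho(\bx)/2)^{1/d}.
\]
Fix $\psi$. For a cube $Q$ of side length $\ell$ write
\begin{gather*}
	E(Q):=(T+W)_\psi^Q,\qquad n(Q):=\int_Q\rho,\\
	I(Q):=\int_Q\rho\,g(\kappa)=2^{-2/d}\int_Q\ue(\gamma(2/\rho))\,\rho^{1+2/d}.
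\end{gather*}
We omit the argument $Q$ when only one cube is involved. The two assumptions then read
\begin{align}
	(n-1)_+\,g(1/\ell)&\le 2E,\label{eq:ex}\\
	\Big(\frac1n\int_Q\rho\,\kappa^q\Big)^{2/q}
	&\le\frac{(n/2)^{2/d}}{S_1}\Big(\frac En+\frac{S_2}{\ell^2}\Big).\label{eq:un}
\end{align}

\begin{lemma}\label{lem:g}
For $k>0$ and $\lambda\ge0$,
\[
	g(k)\le Kk^2,\qquad g(\lambda k)\le(1+\lambda^q)\,g(k),\qquad g(2k)\ge2^p g(k).
\]
\end{lemma}

\begin{proof}
The first bound is $\ue\le K$. Since $\ue$ is nonnegative, nondecreasing and concave, $\ue(\eta t)$ lies between $\ue(t)$ and $\eta\,\ue(t)$ for all $\eta,t>0$. For $\lambda>0$, the choice $\eta=\lambda^{\alpha-2}$ shows that $g(\lambda k)$ lies between $\lambda^2g(k)$ and $\lambda^\alpha g(k)$. This gives the other two bounds.
\end{proof}

Set $\delta:=2^{-d}(1-2^{-p})$ and $\Lambda:=(2S_2/S_1)^{q/2}$. Choose $c>0$ so small that $c\le S_1/(4K)$ and
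\begin{equation}\label{eq:c}
	c\,t\big(1+\Lambda(t/2)^{q/d}\big)\le(t-1)_++\delta
	\qquad\text{for }0\le t\le2^{d+1}.
\end{equation}
An explicit choice is given in \eqref{eq:explicit} below.

\begin{lemma}\label{lem:cube}
Under Assumptions~\ref{ass:ex} and~\ref{ass:un}, every cube with $n\le2^{d+1}$ satisfies
\begin{equation}\label{eq:cube}
	cI\le2E+\delta\,g(1/\ell).
\end{equation}
\end{lemma}

\begin{proof}
Since $E\ge0$ by \eqref{eq:ex}, we may assume $n>0$. If $E/n\ge S_2/\ell^2$, then Lemma~\ref{lem:g}, H\"older's inequality and \eqref{eq:un} give
\[
	I\le K\int_Q\rho\,\kappa^2
	\le Kn\Big(\frac1n\int_Q\rho\,\kappa^q\Big)^{2/q}
	\le\frac{8K}{S_1}E\le\frac{2E}{c}.
\]
Otherwise \eqref{eq:un} gives $\int_Q\rho\,(\ell\kappa)^q\le n\Lambda(n/2)^{q/d}$. By Lemma~\ref{lem:g}, \eqref{eq:c} and \eqref{eq:ex},
\[
	cI\le c\,g(1/\ell)\int_Q\rho\,\big(1+(\ell\kappa)^q\big)
	\le\big((n-1)_++\delta\big)g(1/\ell)\le2E+\delta\,g(1/\ell).\qedhere
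\]
\end{proof}

\subsection{Lieb-Thirring Type Bounds}

\begin{theorem}[Lieb-Thirring inequality]\label{thm:main}
Suppose that Assumptions~\ref{ass:ex} and~\ref{ass:un} hold for some $\alpha>0$. Then \eqref{eq:main} holds for all $N\ge1$ and all normalized $\psi\in H^1(\R^{dN})$, and so does \eqref{eq:local} on every cube. The constant is $C=2^{-2-2/d}c$, which depends only on $d$, $\alpha$, $K$, $S_1$ and $S_2$.
\end{theorem}

\begin{proof}
In our notation \eqref{eq:local} is the inequality
\begin{equation}\label{eq:claim}
	4E(Q)\ge cI(Q)+\big(\theta(Q)-\delta\big)\,g(1/\ell).
\end{equation}
If $n(Q)\le2^{d+1}$, this is the sum of \eqref{eq:cube} and the bound $\theta\,g(1/\ell)\le2E$ contained in \eqref{eq:ex}. As $\rho$ is integrable, this case includes all cubes with side length at most some $\ell_0>0$.

By induction, doubling the side length each time, it remains to prove \eqref{eq:claim} for a cube with $n(Q)>2^{d+1}$, given that it holds for the $2^d$ subcubes $Q_i$ of side $\ell/2$. At least one of these has $\theta(Q_i)=1$. Adding their inequalities and using $1-2^d\delta=2^{-p}$ and Lemma~\ref{lem:g}, we get
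\[
	4E(Q)\ge cI(Q)+(1-2^d\delta)\,g(2/\ell)\ge cI(Q)+g(1/\ell).
\]
Hence \eqref{eq:claim} holds for all cubes.

In particular $4E(Q)\ge cI(Q)-K\ell^{-2}$. Letting $Q$ increase to $\R^d$ gives \eqref{eq:main}.
\end{proof}

\begin{remark}
The left side of \eqref{eq:c} is increasing and convex in $t$, while the right side is constant on $[0,1]$ and affine on $[1,2^{d+1}]$. It is thus enough to check $t=1$ and $t=2^{d+1}$, and we may take
\begin{equation}\label{eq:explicit}
	c=\min\left\{\frac{S_1}{4K},\ \frac{1-2^{-d-1}}{1+2^q\Lambda},\
	\frac{1-2^{-p}}{2^d(1+\Lambda)}\right\}.
\end{equation}
In the same notation, the constant $C_{d,\alpha,K}$ found in the proof of \cite[Theorem~6]{LPS} equals
\[
	2^{-2-2/d}\min\left\{\frac{S_1}{4K},\ \frac{1-2^{-d-1}}{2^q(1+\Lambda)},\
	\frac{1-2^{-p}}{(2^{d+1}-2)(1+\Lambda)}\right\}.
\]
Comparing term by term, we see that $C\ge C_{d,\alpha,K}$ for all values of the parameters.
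\end{remark}

\section{Applications}\label{sec:applications}

By the last remark, Theorem~\ref{thm:main} can replace \cite[Theorem~6]{LPS} in all the examples of \cite[Section~4]{LPS} with no loss in the constants. We add one extension, which is not needed for anything above.

\subsection{Repulsive Potentials}

If $d\ge3$ and $\alpha>2d/(d-2)$, no potential satisfies Assumption~\ref{ass:un}, since the case $N=1$ would embed $H^1$ locally into $L^{2+2\alpha/d}$. The induction, however, uses that assumption only through \eqref{eq:cube}. For $W\ge0$ we can obtain \eqref{eq:cube} from two classical inequalities instead. The first is the Hoffmann-Ostenhof inequality \cite{HO}, which says that the kinetic energy density is at least $|\nabla\sqrt\rho|^2$ almost everywhere. The second states that for $v\in H^1(Q)$ with mean zero,
\begin{equation}\label{eq:GN}
	\int_Q|v|^{2+4/d}\le G_d\Big(\int_Q|v|^2\Big)^{2/d}\int_Q|\nabla v|^2,
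\end{equation}
where $G_d$ depends only on $d$. This is the Gagliardo-Nirenberg inequality on the unit cube \cite[Theorem~5.8]{AF}, combined with Poincar\'e's inequality and rescaled.

\begin{theorem}\label{thm:repulsive}
Suppose that $W\ge0$ satisfies Assumption~\ref{ass:ex} for some $\alpha>0$. Then \eqref{eq:main} and \eqref{eq:local} hold with a constant $C>0$ depending only on $d$, $\alpha$ and $K$.
\end{theorem}

\begin{proof}
Let $n(Q)\le2^{d+1}$. Write $\sqrt\rho=m+v$ on $Q$, where $m$ is the mean of $\sqrt\rho$. Then $m^2\le n\ell^{-d}$, $\int_Qv^2\le n$ and $\int_Q|\nabla v|^2\le E$. Where $\sqrt\rho\le2m$ we have $\ell\kappa\le(2n)^{1/d}\le8$, and elsewhere $\sqrt\rho\le2v$. Lemma~\ref{lem:g} and \eqref{eq:GN} therefore give
\[
	I\le(1+8^q)\,n\,g(1/\ell)+K\int_Q|2v|^{2+4/d}
	\le2^{d+1}(1+8^q)\,g(1/\ell)+2^{4+6/d}G_dKE .
\]
Thus \eqref{eq:cube} holds with some $c>0$ depending only on $d$, $\alpha$ and $K$, and the proof of Theorem~\ref{thm:main} applies unchanged.
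\end{proof}

\begin{remark}
The proofs use the assumptions only for the given state $\psi$. An antisymmetric $\psi$ satisfies \eqref{eq:ex} with $W=0$, $\alpha=2$ and $e=K=2\pi^2$ (see \cite{DL,LS13}). We therefore also obtain the fermionic inequality \eqref{eq:LT} from local ingredients like those in \cite{Nam}, without the Besicovitch lemma.
\end{remark}

\subsection{Homogeneous Potentials}

Let $W(\bx)=W_0|\bx|^{-\beta}$ with $W_0,\beta>0$, and let $\nu:=\sum_j\chi_Q(\bx_j)$. Two points of $Q$ are at most $\sqrt d\,\ell$ apart, and $\nu(\nu-1)\ge(\nu-1)_+$. Hence, as in \cite[Lemma~6]{LNP},
\[
	2E\ge W_0(\sqrt d\,\ell)^{-\beta}\langle\psi,\nu(\nu-1)\psi\rangle
	\ge W_0(\sqrt d\,\ell)^{-\beta}(n-1)_+ .
\]
This gives Assumption~\ref{ass:ex} with $\alpha=\beta$, $\tau=W_0$, $e(\gamma)=d^{-\beta/2}\gamma$ and any $K$. With $K=\pi^2$, Theorem~\ref{thm:repulsive} yields
\[
	\langle\psi,(\hat T+\hat W)\psi\rangle\ge C_{d,\beta}\int_{\R^d}
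	\min\Big\{d^{-\beta/2}2^{(2-\beta)/d}W_0\,\rho^{1+\beta/d},\ \pi^2\rho^{1+2/d}\Big\}
\]
for all $d\ge1$ and $\beta>0$. In \cite[Theorem~9]{LPS} this bound is stated under the condition $\beta\le2d/(d-2)$ when $d\ge3$.

\end{document}
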